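# Least Angle Regression and the Lasso from One Identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efron, Hastie, Johnstone and Tibshirani showed that Least Angle Regression (LARS), modified to drop a variable whose coefficient reaches zero, computes every Lasso solution. We give a short, self-contained proof based on a single expansion of a sum of squares. The expansion is put to three uses: (1) it certifies that the computed fits are optimal; (2) applied to two neighboring active sets, it shows that the algorithm turns correctly at each breakpoint, with no distinction between adding and dropping a variable; (3) applied to two active sets in a cycle, it shows that a least-index rule removes the need for the "one at a time" and linear independence assumptions. The companion theorem on Forward Stagewise regression receives a separate short proof.

## 1. Introduction.

Model selection methods usually offer a family of fits, from which the statistician must choose one. Given a response $\mathbf y\in\mathbb R^n$ and covariates $X=(\mathbf x_1,\dots,\mathbf x_m)$, let

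$$S(\beta)=\|\mathbf y-X\beta\|^2,\qquad T(\beta)=\sum_{j=1}^m|\beta_j|.$$

The Lasso family [Tibshirani (1996)] consists of the solutions, for $t\ge0$, of

$$\text{minimize } S(\beta)\quad\text{subject to } T(\beta)\le t.\tag{1.1}$$

The main theorem of Efron, Hastie, Johnstone and Tibshirani (2004), their Theorem 1, says that a modified LARS algorithm traces this whole family in finitely many linear steps. The algorithm is closely related to the homotopy method of Osborne, Presnell and Turlach (2000), and has an ancestor in Markowitz (1956).

The delicate part of the theorem is what happens at a breakpoint. A variable that enters must acquire a coefficient of the right sign, and a variable that leaves must fall behind the others in correlation. Efron et al. establish this through seven lemmas and four constraints on the Lasso's choice of direction.

Later treatments start from the Karush–Kuhn–Tucker conditions. Brief accounts, such as that of Mairal and Yu (2012), state the algorithm without checking the breakpoints. Tibshirani (2013) gives an induction for general $X$, supported by a separate insertion–deletion lemma. Bringmann, Cremers, Krahmer and Möller (2018) characterize all possible directions by a nonnegative least squares problem, and then identify the LARS direction among them. Closest to our argument is that of Lei (2017), for a homotopy in one response value. He treats entering and leaving as two cases and settles each by blockwise matrix inversion.

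Our point is that breakpoints need no calculation of their own. The identity that certifies a fit as optimal remains true when the fit violates its constraints. Writing it down for the old and new active sets, and adding, shows that the new set takes over exactly where the old one fails. The proof uses no subgradients or block inverses, and never computes the change in direction. It assumes nothing about the existence, uniqueness or continuity of Lasso solutions.

The ingredients are classical. In the language of linear complementarity [Cottle, Pang and Stone (1992)], formula (3.4) below is the usual monotonicity calculation, and Lemma 2 is the sign reversal under a principal pivot. The observation that active sets cannot recur goes back, for the Lasso, to Osborne, Presnell and Turlach. What we contribute is the reduction of the theorem to the one identity.

Section 2 describes the algorithms and states Theorems 1 and 2, numbered as in Efron et al. Section 3 contains the whole proof of Theorem 1. Sections 4 and 5, on ties and on Stagewise, are supplements.

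## 2. The LARS algorithm and its modifications.

Except in Section 4, we assume with Efron et al. that $\mathbf x_1,\dots,\mathbf x_m$ are linearly independent and of unit length.

Signs are handled by the familiar device of listing each covariate twice. Put $\mathbf x_{-j}=-\mathbf x_j$, and let $i$ range over $\pm1,\dots,\pm m$. A vector $b=(b_i)\in\mathbb R^{2m}$ has regression coefficients $\beta_j=b_j-b_{-j}$, and has prediction vector and *current correlations*

$$\mu(b)=\sum_i b_i\mathbf x_i=X\beta,\qquad c_i(b)=\mathbf x_i'(\mathbf y-\mu(b)).$$

An *active set* $\mathcal A$ is a set of signed indices whose covariates are linearly independent. In particular, it never contains both $j$ and $-j$. With $X_{\mathcal A}$ the matrix of these covariates and $\mathcal G=X_{\mathcal A}'X_{\mathcal A}$, define for nonempty $\mathcal A$

$$A=(\mathbf 1'\mathcal G^{-1}\mathbf 1)^{-1/2},\qquad w=A\,\mathcal G^{-1}\mathbf 1,\qquad \mathbf u=X_{\mathcal A}w,\qquad a_i=\mathbf x_i'\mathbf u.$$

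The vector $\mathbf u$ is *equiangular*: $a_i=A$ for all $i\in\mathcal A$.

LARS starts at $b=0$ with $C=\max_i\mathbf x_i'\mathbf y$. If $C>0$, it makes the maximizing index active. Every step begins at a point satisfying

$$b_i=0\quad(i\notin\mathcal A),\qquad c_i(b)=C\quad(i\in\mathcal A).\tag{2.1}$$

The step adds $\gamma w$ to the active coefficients, which lowers their common correlation to $C-\gamma A$. It ends when another covariate catches up, at

$$\hat\gamma={\min_{i\notin\mathcal A}}^{+}\ \frac{C-c_i}{A-a_i},\tag{2.2}$$

and the minimizing index then joins $\mathcal A$. Here $\min^+$ is taken over the entries that are defined and positive, and is infinite if there are none. The opposites of the active covariates contribute the entry $C/A$, at which the common correlation is zero. The algorithm stops when that point is reached.

### 2.1. The Lasso modification.

An active coefficient first reaches zero at

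$$\tilde\gamma={\min_{i\in\mathcal A}}^{+}\ (-b_i/w_i).\tag{2.3}$$

**Lasso modification.** When $\tilde\gamma<\hat\gamma$, end the step at $\tilde\gamma$ and delete the minimizing index from $\mathcal A$.

The *one at a time* condition requires that, as long as the common correlation is positive, each change in $\mathcal A$ is called for by a single index. That is, there is no tie for the initial maximum, or for the smallest entry of (2.2) and (2.3) taken together.

**Theorem 1.** *Under the one at a time condition, the Lasso-modified LARS algorithm stops after finitely many steps and yields all Lasso solutions. Each point $\beta$ of its path is the unique solution of (1.1) for $t=T(\beta)$, and for every $t\ge0$ the solution of (1.1) lies on the path.*

### 2.2. The Stagewise modification.

Forward Stagewise regression starts at $\mu=0$ and repeatedly adds $\varepsilon\mathbf x_i$ to $\mu$, where $i$ is a signed index of greatest current correlation. Let $\mu_\varepsilon(k\varepsilon)$ be its fit after $k$ steps, and interpolate linearly to obtain $\mu_\varepsilon(\tau)$ for $\tau\ge0$.

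**Stagewise modification.** At the start of each LARS step, let $\mathcal A$ consist of all indices of greatest correlation. Replace $\mathbf u$ by its projection $\mathbf p=\sum_{i\in\mathcal A}\pi_i\mathbf x_i$, $\pi_i\ge0$, into the convex cone generated by their covariates. Move along $\mathbf p$ until an index outside $\mathcal A$ attains the greatest correlation.

Let $\mu(\tau)$ be the resulting path, traversed with velocity $\mathbf v=\mathbf p/\sum\pi_i$ and held constant once all correlations are zero.

**Theorem 2.** *The Stagewise-modified LARS algorithm reaches the least squares fit in finitely many steps. Its path is the limit of the Stagewise paths as $\varepsilon\to0$, with*

$$\|\mu_\varepsilon(\tau)-\mu(\tau)\|^2\le4\varepsilon\tau.$$

## 3. Lasso properties.

We use the common correlation as a parameter and call it $\lambda$. For an active set $\mathcal A$ and any real $\lambda$, equations (2.1) with $C=\lambda$ have a unique solution $b^{\mathcal A}(\lambda)$, whose active part is $\mathcal G^{-1}(X_{\mathcal A}'\mathbf y-\lambda\mathbf 1)$. Lowering $\lambda$ by $\gamma A$ adds $\gamma w$ to this vector, so a LARS step follows $b^{\mathcal A}(\lambda)$ as $\lambda$ decreases.

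For each $i$, (2.1) sets one of the two numbers $b_i$ and $\lambda-c_i$ to zero. Call the other one the *slack*:

$$h_i^{\mathcal A}(\lambda)=\begin{cases}b_i^{\mathcal A}(\lambda),& i\in\mathcal A,\\[2pt] \lambda-c_i(b^{\mathcal A}(\lambda)),& i\notin\mathcal A.\end{cases}\tag{3.1}$$

Slacks are affine functions of $\lambda$, and the entries of (2.2) and (2.3) are the step lengths at which they vanish. The Lasso-modified algorithm therefore reads:

> Start with $\mathcal A=\varnothing$ and $\lambda$ large. Lower $\lambda$ until some slack reaches zero, switch that index into or out of $\mathcal A$, and repeat. Stop at $\lambda=0$.

A switch at $\lambda>0$ always produces an active set, since the opposite of an active covariate has slack $2\lambda$.

Now fix $\lambda$, write $\mu^{\mathcal A}=\mu(b^{\mathcal A})$, and let

$$Q(b)=\|\mathbf y-\mu(b)\|^2+2\lambda\sum_i b_i.\tag{3.2}$$

**Lemma 1.** *For every active set $\mathcal A$ and every $b\in\mathbb R^{2m}$,*

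$$Q(b)-Q(b^{\mathcal A})=\|\mu(b)-\mu^{\mathcal A}\|^2+2\sum_{i\notin\mathcal A}h_i^{\mathcal A}\,b_i.\tag{3.3}$$

*Proof.* Expanding the square about $b^{\mathcal A}$ gives the quadratic term shown, plus $2\sum_i(\lambda-c_i(b^{\mathcal A}))(b_i-b_i^{\mathcal A})$. By (2.1), the first factor vanishes for $i\in\mathcal A$, and $b_i^{\mathcal A}=0$ for $i\notin\mathcal A$. ∎

No signs were assumed in Lemma 1. We may thus take $b=b^{\mathcal B}$ for any other active set $\mathcal B$, interchange $\mathcal A$ and $\mathcal B$, and add. The left sides cancel, leaving

$$\sum_{i\in\mathcal A\triangle\mathcal B}h_i^{\mathcal A}h_i^{\mathcal B}=-\|\mu^{\mathcal A}-\mu^{\mathcal B}\|^2\le0,\tag{3.4}$$

where $\triangle$ denotes symmetric difference.

**Lemma 2.** *Suppose active sets $\mathcal A$ and $\mathcal B$ differ only in the index $i$. At each $\lambda$, either $h_i^{\mathcal A}$ and $h_i^{\mathcal B}$ are nonzero with opposite signs, or both are zero. In the latter case $b^{\mathcal A}=b^{\mathcal B}$, and the two sets have the same slacks.*

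*Proof.* If one of the two slacks is zero, the corresponding solution has both $b_i=0$ and $c_i=\lambda$. It then solves (2.1) for both sets, which gives the second case. Otherwise $h_i^{\mathcal A}h_i^{\mathcal B}$ is nonzero, and it is negative by (3.4). ∎

*Proof of Theorem 1.* We first show by induction that all slacks are positive in the interior of every step. This holds initially, when they equal $\lambda-\mathbf x_i'\mathbf y$. Suppose it holds for a step with active set $\mathcal A$, which ends at $\lambda_1>0$ by switching $i$ to give $\mathcal B$. The affine function $h_i^{\mathcal A}$ has come down to zero at $\lambda_1$, so it is negative for all $\lambda<\lambda_1$. By Lemma 2, $h_i^{\mathcal B}$ is positive for all $\lambda<\lambda_1$. The other slacks of $\mathcal A$ are positive at $\lambda_1$, by the one at a time condition, and $\mathcal B$ shares them there. So all slacks of $\mathcal B$ are positive just below $\lambda_1$. They remain so until one vanishes, which ends the next step.

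Since $h_i^{\mathcal A}<0$ below $\lambda_1$, the set $\mathcal A$ is never used again. There are finitely many active sets, so the algorithm reaches $\lambda=0$. It traces a continuous path $\hat\beta(\lambda)$, $\lambda\ge0$, along which all slacks are nonnegative.

In particular $b^{\mathcal A}\ge0$ along the path, so $\sum_i b_i^{\mathcal A}=T(\hat\beta(\lambda))$. Given any $\beta$, apply (3.3) with $b_j=\max(\beta_j,0)$ and $b_{-j}=\max(-\beta_j,0)$. The last sum in (3.3) is nonnegative, and hence

$$S(\beta)\ \ge\ S(\hat\beta(\lambda))+\|X(\beta-\hat\beta(\lambda))\|^2+2\lambda\,[\,T(\hat\beta(\lambda))-T(\beta)\,].\tag{3.5}$$

Thus $\hat\beta(\lambda)$ is the unique solution of (1.1) for $t=T(\hat\beta(\lambda))$, and $\hat\beta(0)$ is the unique solution for all $t\ge T(\hat\beta(0))$. The continuous function $T(\hat\beta(\lambda))$ is zero for large $\lambda$, so it takes every remaining value of $t$. ∎

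**Remark.** Our description differs from that of Efron et al. in two inessential ways. They define $\mathcal A$ as the set of maximal correlations, and positivity of the slacks shows that this holds inside every step. They also use the entry $C/A$ in (2.2) only when no covariate is inactive. Omitting it otherwise changes nothing: the two slacks of an inactive covariate sum to $2\lambda$, so one of them vanishes by the time $\lambda$ reaches zero.

## 4. Ties and collinearity.

Now let $X$ and $\mathbf y$ be arbitrary, with $m>n$ allowed. Lemmas 1 and 2 still hold, since they use only independence within each active set. Say that $i$ *blocks* $\mathcal A$ at $\lambda_1$ if $h_i^{\mathcal A}$ is zero at $\lambda_1$ and negative below it. Fix an ordering of the signed indices.

**Least-index modification.** Lower $\lambda$, possibly by zero, until $\lambda=0$ or some index blocks. If $\lambda>0$, switch the first blocking index and repeat.

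The rule is that of Murty (1974), and the argument below follows the usual pattern for such rules [Bland (1977), Rohn (1990)]. Finite path algorithms for arbitrary data are already known. Gärtner, Giesen, Jaggi and Welsch (2009) use criss-cross pivoting, and Bringmann et al. (2018) solve a constrained least squares problem at each breakpoint. Schmelzer and Hastie (2026) break ties by lowest index in a setting with additional linear constraints, and leave termination open. We treat only the Lasso (1.1), for which ordinary one-index switches suffice.

**Theorem 3.** *For every $X$ and $\mathbf y$, the least-index algorithm reaches $\lambda=0$ after finitely many switches, and its path contains a solution of (1.1) for every $t\ge0$.*

*Proof.* If $i\notin\mathcal A$ and $\mathbf x_i=\sum_{k\in\mathcal A}\alpha_k\mathbf x_k$, then $h_i^{\mathcal A}=(1-\sum\alpha_k)\lambda$, so $i$ cannot block at a positive $\lambda$. Switches therefore preserve linear independence. By Lemma 2 they also preserve the current point and its slacks. Hence the path is continuous and the slacks stay nonnegative.

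Suppose an active set recurs. Having been left at $\lambda_1$, it has a negative slack below $\lambda_1$, so the whole cycle takes place at $\lambda_1$. Among the indices switched in the cycle, let $k$ come last in the ordering. At some point in the cycle $k$ is added to a set $\mathcal A$, and at another it is deleted from a set $\mathcal B$. So $k$ lies in $\mathcal A\triangle\mathcal B$ and is the first blocking index of both sets.

Every other member of $\mathcal A\triangle\mathcal B$ is switched in the cycle, hence precedes $k$, and hence blocks neither set. Just below $\lambda_1$, its two slacks are nonnegative, while both slacks of $k$ are negative. The sum in (3.4) is then positive, a contradiction.

The algorithm therefore terminates. The last paragraph of the proof of Theorem 1 applies as before, except that (3.5) now gives uniqueness only of $X\beta$. ∎

## 5. Stagewise properties.

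Let $K(\mu)$ be the convex hull of the signed covariates having greatest correlation with $\mathbf y-\mu$. Stagewise always moves in a direction belonging to $K$, and we show that modified LARS does too.

This is the view of Stagewise as subgradient descent on the maximal correlation [Freund, Grigas and Mazumder (2013)]. The final estimate is the standard one for flows of monotone operators [Brezis (1973)]. Hastie, Taylor, Tibshirani and Walther (2007) give another description of the limiting path.

*Proof of Theorem 2.* Consider a step beginning at $\mu$, with $C>0$. The projection satisfies $\mathbf x_i'\mathbf p\ge\mathbf x_i'\mathbf u=A>0$ for $i\in\mathcal A$, with equality when $\pi_i>0$. In particular $\mathbf p\ne0$. Dividing by $\sum\pi_i$, and averaging the equalities with weights proportional to $\pi_i$ to identify the constant, gives

$$\mathbf v\in K(\mu),\qquad \mathbf x_i'\mathbf v\ge\|\mathbf v\|^2\quad(i\in\mathcal A),\tag{5.1}$$

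again with equality when $\pi_i>0$. These conditions say that $\mathbf v$ is the point of $K(\mu)$ nearest the origin, so they determine it uniquely. They are Constraints I–III of Efron et al., by which those authors define the idealized Stagewise direction.

During the step, $c_i$ falls at rate $\mathbf x_i'\mathbf v$. By (5.1), the covariates with $\pi_i>0$ remain maximal, so $\mathbf v\in K(\mu(\tau))$ up to and including the end of the step. The step does end, because the maximal correlation falls at rate $\|\mathbf v\|^2$ and cannot become negative.

The covariate that catches up has $\mathbf x_i'\mathbf v<\|\mathbf v\|^2$. The new $K$ thus contains $\mathbf v$ and also points nearer the origin. So the distance from $K$ to the origin decreases strictly from step to step. Only finitely many sets $K$ are possible, and the algorithm must reach $C=0$, the least squares fit. From then on $\mathbf v=0\in K$.

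For any $\mathbf g\in K(\nu)$ and $\mathbf v\in K(\mu)$, maximality gives $(\mathbf g-\mathbf v)'(\mathbf y-\nu)\ge0\ge(\mathbf g-\mathbf v)'(\mathbf y-\mu)$. Hence

$$(\mathbf g-\mathbf v)'(\nu-\mu)\le0.\tag{5.2}$$

For $k\varepsilon<\tau<(k+1)\varepsilon$, let $\nu=\mu_\varepsilon(k\varepsilon)$ and let $\mathbf g\in K(\nu)$ be the current Stagewise direction. Both $\mathbf g$ and $\mathbf v$ have length at most 1, and $\|\mu_\varepsilon(\tau)-\nu\|\le\varepsilon$. Away from breakpoints, (5.2) gives

$$\frac{d}{d\tau}\|\mu_\varepsilon(\tau)-\mu(\tau)\|^2=2(\mathbf g-\mathbf v)'(\mu_\varepsilon(\tau)-\mu(\tau))\le2(\mathbf g-\mathbf v)'(\mu_\varepsilon(\tau)-\nu)\le4\varepsilon.$$

Integrating from $\tau=0$ proves the bound. ∎
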